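# A short proof of the complexity of non-ground epistemic logic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiter, Fichte, Hecher and Woltran proved four completeness results for world view existence in epistemic logic programs with variables. We give a short proof from textbook facts. One algorithm gives all four upper bounds, and one program with at most six rule schemes gives all four lower bounds. The proof uses no second-order logic, no succinct complete problem, and no earlier complexity theorem about logic programs. It also shows that the bounded-arity results start exactly at arity two, unless the polynomial hierarchy collapses.

## 1. Introduction

We prove the main theorem of Eiter, Fichte, Hecher and Woltran [6, Theorem 4] on epistemic logic programs (ELPs). Reductions are polynomial-time many-one.

**Theorem.** *Let $i=2$ for arbitrary ELPs, and $i=1$ for ELPs that are normal or tight. Deciding whether a non-ground program has a world view is*

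* *$\mathrm{NEXP}^{\Sigma_i^P}$-complete in general;*
* *$\Sigma_{i+2}^P$-complete if predicate arities are bounded by any fixed constant that is at least 2.*

*For $i=1$, hardness holds for programs that are both normal and tight.*

**Previous work.** For ground programs the problem is $\Sigma_3^P$-complete, and $\Sigma_2^P$-complete without disjunction (Truszczyński [14], Shen and Eiter [13]). For non-ground programs, the only proof I know is that of [6]. Its ingredients are compared with ours below.

| Bound | In [6] | Here |
|---|---|---|
| Upper, general | The ground theorem [13], scaled up as in [9] | One oracle algorithm |
| Upper, bounded arity | A non-ground emulation of the reduct, then the complexity theorems of [5] | The same algorithm |
| Lower, general | Hardness of second-order model checking [9], then second-order Skolemization and conversion to clause form | A circuit that detects a flaw in a computation table |
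| Lower, bounded arity | That normal form, then grounding a fixed sentence and trading its last second-order block for first-order variables | A circuit that reads all the quantified bits |

The counting results of [6] give a second route to the general lower bounds. It relies on the completeness of succinct quantified Boolean formulas.

**What is new.** The contribution is the proof, with the sharp arity bound as a by-product. The point is that $\Sigma_{i+2}^P$ and $\mathrm{NEXP}^{\Sigma_i^P}$ have the same shape: $i+1$ alternating quantifiers over strings, followed by an NP test or its negation. Only the length of the strings differs. Arity controls how long a string a predicate can store, and a single positive rule body performs the test. No formula has to be brought into a normal form.

**Credit.** The individual devices are classical, and we prove what we need of each.

* The guessing and saturation rules descend from [7, 13, 14] and are also used in [6].
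* Rule bodies as NP tests go back to Chandra and Merlin [4]. See [3, 5] and the appendix of [6] for their use in logic programs.
* Checking an exponential computation locally inside a quantified string is the idea of Orponen [11] and Baier and Wagner [1]; see also Lück [10].
* Lemma 1 is the ordering criterion of Fages [8] and Ben-Eliyahu and Dechter [2].

We assume only textbook complexity theory [12]: the oracle and quantifier descriptions of $\Sigma_k^P$, computation tables, and the polynomial-time translation of polynomial-time predicates into circuits. As usual, an exponential-time machine may ask exponentially long oracle queries.

## 2. Definitions

We use the semantics of [6]. Atoms contain constants and variables, but no function symbols. A *literal* is an atom $a$ or its default negation $\neg a$. A rule has a disjunction of atoms, possibly empty, as its head. Its body consists of literals and expressions $\mathbf{not}\,\ell$ or $\neg\,\mathbf{not}\,\ell$, where $\ell$ is a literal.

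An ELP $P$ is a finite set of rules. Its grounding $\mathrm{grd}(P)$ consists of all instances of its rules over its constants. Its *Herbrand base* $B$ consists of all ground atoms over its predicates and constants. (If $P$ has no constant, add one.) Rules are required to be *safe*: every variable occurs in a positive body atom.

**Answer sets.** Let $\Pi$ be a ground program without $\mathbf{not}$, and let $M$ be a set of atoms. To form $\Pi^M$, delete each rule containing some $\neg a$ with $a\in M$, and delete the negative literals from the other rules. The set $M$ is an *answer set* of $\Pi$ if it is a minimal model of $\Pi^M$.

Every atom of an answer set $M$ is *supported*: it lies in the head of a rule whose body is true in $M$. Otherwise, removing it would leave a model of $\Pi^M$.

**World views.** Let $I$ be a set of literals over $B$. To form $P^I$ from $\mathrm{grd}(P)$, replace $\mathbf{not}\,\ell$ by $\neg\ell$ if $\ell\in I$, and by $\top$ otherwise. Then cancel double negations, delete rules containing $\neg\top$, and drop $\top$ from bodies.

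The set $I$ is a *world view* if $P^I$ has an answer set and $I$ is exactly the set of literals true in all answer sets of $P^I$. This restates the compatibility conditions of [6]. Atoms of $B$ that are absent from $\mathrm{grd}(P)$ are always false and make no difference.

**Fragments.** The program $P$ is *normal* if every head has at most one atom. Its *dependency graph* has an edge $a\to b$ whenever a rule of $\mathrm{grd}(P)$ has $b$ in its head and one of $a$, $\mathbf{not}\,\neg a$, $\neg\,\mathbf{not}\,a$ in its body. These are the only expressions that can become a positive body atom $a$ in $P^I$. The program is *tight* if this graph is acyclic. Tight programs may be disjunctive.

One could instead require acyclicity at the level of predicates, which is more restrictive. Our hard instances for $i=1$ satisfy this too, so the theorem holds under either convention.

## 3. Upper bounds

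Fix $P$, $I$ and $M\subseteq B$. For $S,S'\subseteq B$, let $Q(S,S')$ be the statement

> some rule of $(P^I)^M$ has all its body atoms in $S$ and no head atom in $S'$.

As a problem with input $(P,I,M,S,S')$, $Q$ is in NP: guess a rule of $P$ and a substitution. If $\mathrm{grd}(P)$ is supplied as well, $Q$ can be decided in polynomial time.

A set $S$ is a model of $(P^I)^M$ exactly when $Q(S,S)$ fails. So $M$ is an answer set of $P^I$ if and only if $Q(M,M)$ fails and

$$Q(S,S)\ \text{ holds for all } S\subsetneq M. \tag{Min}$$

**Lemma 1.** *Let $P$ be normal or tight, and suppose $Q(M,M)$ fails. Then (Min) holds if and only if $M$ can be listed as $a_1,\dots,a_k$ so that $Q(\{a_1,\dots,a_{j-1}\},\,M\setminus\{a_j\})$ holds for every $j$.*

*Proof.* Given such a list and $S\subsetneq M$, let $a_j$ be the first atom outside $S$. Then $\{a_1,\dots,a_{j-1}\}\subseteq S\subseteq M\setminus\{a_j\}$, so the witness for $j$ also witnesses $Q(S,S)$.

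Conversely, assume (Min). If $P$ is normal, build the list greedily. While the set $S$ of listed atoms is not $M$, take a rule witnessing $Q(S,S)$. Since $M$ is a model, the head of this rule is a single atom of $M\setminus S$. Append that atom.

If $P$ is tight, list $M$ in topological order. A rule witnessing $Q(M\setminus\{a_j\},M\setminus\{a_j\})$ has $a_j$ in its head, since $M$ is a model. Hence its body atoms precede $a_j$. ∎

**The algorithm.** Write down $B$ and guess $I$. Check that $P^I$ has an answer set. For each literal $\ell$, check that $\ell\notin I$ exactly when some answer set of $P^I$ falsifies $\ell$.

Each of these $2|B|+1$ questions asks for the existence of an answer set $M$. With $B$ as part of the input, each is a $\Sigma_i^P$ question relative to $Q$. For $i=2$, guess $M$ and choose $S$ in (Min) universally. For $i=1$, guess $M$ together with the list of Lemma 1.

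If arities are bounded, $B$ has polynomial size. Since $Q\in\mathrm{NP}$, the questions are in $\Sigma_{i+1}^P$, and world view existence is in $\Sigma_{i+2}^P$.

In general, $B$ and $\mathrm{grd}(P)$ can be written down in exponential time. Attach $\mathrm{grd}(P)$ to each question. Then $Q$ takes time polynomial in the length of the question, so the questions are in $\Sigma_i^P$. Thus world view existence is in $\mathrm{NEXP}^{\Sigma_i^P}$.

## 4. Lower bounds

Throughout this section, everything involving $Z$ or $z$ is omitted when $i=1$.

### 4.1 Reduction to one conjunction

We use bit strings $X,Y,Z$ indexed by *addresses* $\mathbf a\in D^n$, where $D$ is a finite set of constants. Identify $X$ with the set of atoms $\{x(\mathbf a,X_{\mathbf a}):\mathbf a\in D^n\}$. Identify $Y$ and $Z$ with sets of atoms in the same way, using predicates $y$ and $z$.

Let $G$ be the truth table of NAND, written as twelve binary facts:

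$$\mathit{left}(2\alpha+\beta,\alpha),\quad \mathit{right}(2\alpha+\beta,\beta),\quad \mathit{out}(2\alpha+\beta,1-\alpha\beta)\qquad(\alpha,\beta\in\{0,1\}).$$

A *test* $T$ is a conjunction of atoms over these three predicates and $x,y,z$. Write $T(X,Y,Z)$ if some ground instance of $T$ is contained in $G\cup X\cup Y\cup Z$. Given $T$, put

$$\Phi(X)\;=\;\begin{cases}\forall Y\;T(X,Y)&\text{if } i=1,\\ \forall Y\,\exists Z\;\neg T(X,Y,Z)&\text{if } i=2.\end{cases}$$

**Lemma 2.** *Let $L\in\Sigma_{i+2}^P$ or $L\in\mathrm{NEXP}^{\Sigma_i^P}$. From a word $w$ one can compute in polynomial time $D$, $n$ (in unary) and a test $T$ such that $w\in L\iff\exists X\,\Phi(X)$. For $L\in\Sigma_{i+2}^P$ one can take $n=1$.*

*Proof.* Let $C$ be a NAND circuit in which every input feeds a gate and the output comes from a gate. We turn $C$ into a conjunction $\langle C\rangle$. Name the output wire by the constant 1 and every other wire by its own variable. For each gate with input wires $U,U'$ and output wire $V$, take a fresh variable $E$ and the atoms

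$$\mathit{left}(E,U),\quad \mathit{right}(E,U'),\quad \mathit{out}(E,V).$$

These atoms can be mapped into $G$ exactly when $U,U'$ are bits and $V$ is their NAND. So an assignment to the input variables extends to a substitution mapping $\langle C\rangle$ into $G$ exactly when it is a bit vector accepted by $C$.

*Case $L\in\Sigma_{i+2}^P$.* There is a polynomial-time predicate $R$ such that $w\in L$ is equivalent to

$$\exists X\,\forall Y\,\exists W\,R(w,X,Y,W)\quad(i=1),\qquad \exists X\,\forall Y\,\exists Z\,\neg\exists W\,R(w,X,Y,Z,W)\quad(i=2),$$

where the strings have length $m=\mathrm{poly}(|w|)$. Take $D=\{1,\dots,m\}$, $n=1$, and a circuit $C$ for $R(w,\cdot)$.

To obtain $T$, add to $\langle C\rangle$ the atoms $x(j,U_j)$ for $j\in D$, where $U_j$ is the input wire for bit $j$ of $X$. Do the same for $Y$ and $Z$. The wires for $W$ remain free, so $T$ says $\exists W\,R$, as required.

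*Case $L\in\mathrm{NEXP}^{\Sigma_i^P}$.* Padding the words of $L$ to a suitable exponential length gives a language in $\mathrm{NP}^{\Sigma_i^P}=\Sigma_{i+1}^P$. So there is a deterministic one-tape machine $K$ such that $w\in L$ is equivalent to

$$\exists X\,\forall Y\;[K\text{ rejects }(w,X,Y)]\quad(i=1),\qquad \exists X\,\forall Y\,\exists Z\;[K\text{ accepts }(w,X,Y,Z)]\quad(i=2).$$

Here the strings have length $2^r$, and $K$ uses fewer than $2^s$ steps and tape cells, including those holding the input. Both $r$ and $s$ are polynomials in $|w|$. We may assume that $K$ halts on its first cell and then repeats its halting configuration.

The computation table of $K$ is a $2^s\times2^s$ array of constant-length bit blocks, whose row $t$ is the configuration at time $t$. Each entry below row 0 is a fixed function of the three adjacent entries above it, with a border symbol standing for a missing neighbour. Extend this function arbitrarily to all blocks. Say that an arbitrary array of this format has a *flaw* at position $(t,p)$ if

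* $t=0$ and the entry disagrees with the initial configuration; or
* $t>0$ and the entry is not the one determined by the entries above it; or
* $(t,p)=(2^s-1,0)$ and the entry does not show the accepting state.

By induction on the rows, a flawless array is the true table. So $K$ accepts if and only if some array is flawless.

Let the last quantified string ($Y$ if $i=1$, $Z$ if $i=2$) also carry such an array, row by row. Lengthen all strings with ignored bits to a common length $2^n$, with $n=\mathrm{poly}(|w|)$, and take $D=\{0,1\}$. Then $w\in L$ is equivalent to

$$\exists X\,\forall Y\;[\text{there is a flaw}]\quad(i=1),\qquad \exists X\,\forall Y\,\exists Z\;[\text{there is no flaw}]\quad(i=2).$$

It remains to express "there is a flaw" by a test. Whether there is a flaw at $(t,p)$ depends on at most four array entries and one input symbol of $K$. Allowing dummy reads, it is thus decided by reading a constant number $c$ of bits from each string. Their addresses are computable in polynomial time from $w$ and the binary numbers $t,p$. Once the bits are known, so is the verdict.

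Hence we can construct in polynomial time a circuit $C$ whose inputs are $t$, $p$, and $c$ pairs (address, bit) for each string. It accepts exactly when the addresses are those prescribed for $(t,p)$ and the bits show a flaw there.

To obtain $T$, add to $\langle C\rangle$ the atom $x(\mathbf A,U)$ for each pair belonging to $X$, where $\mathbf A$ lists its $n$ address wires and $U$ is its bit wire. Do the same for $Y$ and $Z$. These atoms force the bits to be the ones stored at the given addresses. The wires for $t,p$ remain free, so $T$ says that there is a flaw. ∎

### 4.2 The program

Let $\mathbf A=(A_1,\dots,A_n)$ be variables, and let $d(\mathbf A)$ abbreviate $d(A_1),\dots,d(A_n)$. Take new propositional atoms $u,v$, and put

$$\ell=u\ \text{ if } i=1,\qquad \ell=\neg u\ \text{ if } i=2.$$

The program $P$ consists of the facts $F_0=G\cup\{d(e):e\in D\}$ and the following rules, for $b\in\{0,1\}$:

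$$
\begin{array}{lrcll}
(1)& x(\mathbf A,b)&\leftarrow& d(\mathbf A),\ \mathbf{not}\,x(\mathbf A,1-b)\\
(2)& y(\mathbf A,b)&\leftarrow& d(\mathbf A),\ \neg y(\mathbf A,1-b)\\
(3)& u&\leftarrow& T\\
(4)& v&\leftarrow& \mathbf{not}\,v,\ \mathbf{not}\,\ell\\
(5)& z(\mathbf A,0)\vee z(\mathbf A,1)&\leftarrow& d(\mathbf A)&\text{(only for } i=2)\\
(6)& z(\mathbf A,b)&\leftarrow& d(\mathbf A),\ u&\text{(only for } i=2)
\end{array}
$$

This program is safe, can be built in polynomial time, and has maximum arity $n+1$. For $i=1$ it is normal. It is then also tight at the level of predicates, because all edges go from $d$ to $x$ or $y$, or from a predicate of $T$ to $u$.

Ground instances in which $\mathbf A$ is not an address have an underivable body atom, so we ignore them. In the remaining instances the $d$-atoms are facts, so we drop them from the bodies.

For a string $X$, let $\Pi_X$ be the ground program obtained from $P$ by deleting (1) and (4) and adding the facts $X$. It contains no $\mathbf{not}$.

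**Lemma 3.** *The program $\Pi_X$ has an answer set. The literal $\ell$ is true in all its answer sets if and only if $\Phi(X)$ holds.*

*Proof.* An answer set contains at least one of $y(\mathbf a,0),y(\mathbf a,1)$ by (2). It cannot contain both, as they would be unsupported. So its $y$-atoms form a string $Y$.

For any set $M$ whose $y$-atoms form $Y$, the reduct $\Pi_X^M$ is the negation-free program $\Pi_{X,Y}$ in which (2) is replaced by the facts $Y$. The $y$-atoms of each minimal model of $\Pi_{X,Y}$ again form $Y$. Hence the answer sets of $\Pi_X$ are exactly the minimal models of the programs $\Pi_{X,Y}$, as $Y$ varies. Such models exist because no head is empty. Put $F=F_0\cup X\cup Y$.

For $i=1$, the only minimal model of $\Pi_{X,Y}$ is $F\cup\{u\}$ if $T(X,Y)$ holds, and $F$ otherwise. This proves the claim.

For $i=2$, let $N$ consist of $F$, $u$ and all atoms $z(\mathbf a,b)$. This is a model, and by (6) every model containing $u$ includes $N$. Therefore all minimal models avoid $u$ if and only if $N$ is not minimal, that is, if and only if some model inside $N$ avoids $u$.

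If $T(X,Y,Z)$ fails for some $Z$, then $F\cup Z$ is such a model. Conversely, such a model includes $F\cup Z$ for some string $Z$ by (5), and then $T(X,Y,Z)$ fails by (3). Quantifying over $Y$ proves the claim. ∎

**Lemma 4.** *The program $P$ has a world view if and only if $\exists X\,\Phi(X)$.*

*Proof.* Say that a set $I$ of literals *fits* $X$ if the atoms $x(\mathbf a,b)$ in $I$ form the string $X$, and moreover $v\notin I$ and $\ell\in I$.

Suppose $I$ fits $X$. In $P^I$, the rules (1) become the facts $X$ and the rules $x(\mathbf a,1-X_{\mathbf a})\leftarrow\neg x(\mathbf a,X_{\mathbf a})$, which these facts block. Rule (4) becomes $v\leftarrow\neg\ell$, and $v$ occurs nowhere else. Thus:

> (∗) If $I$ fits $X$, the answer sets of $P^I$ are those of $\Pi_X$, with $v$ added to the ones in which $\ell$ is false.

Suppose $\Phi(X)$ holds. Let $I$ be the set of literals true in all answer sets of $\Pi_X$. These answer sets have $x$-atoms exactly $X$ and omit $v$. By Lemma 3 they exist and all satisfy $\ell$. So $I$ fits $X$, and by (∗) the programs $P^I$ and $\Pi_X$ have the same answer sets. Hence $I$ is a world view.

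Conversely, let $I$ be a world view. Every fact of $P^I$ belongs to $I$, and all atoms of $I$ lie in a common answer set, where they are supported. This has three consequences.

* The set $I$ contains exactly one of $x(\mathbf a,0),x(\mathbf a,1)$ for each address $\mathbf a$. If it contained neither, both would be facts. If it contained both, neither would be supported.
* We have $v\notin I$. Otherwise the only rule for $v$ would have $\neg v$ in its body, and $v$ would be unsupported.
* We have $\ell\in I$. Otherwise (4) would become the fact $v$.

So $I$ fits some $X$. Since $\ell\in I$, the literal $\ell$ is true in all answer sets of $P^I$. By (∗) it is true in all answer sets of $\Pi_X$, and Lemma 3 gives $\Phi(X)$. ∎

Lemmas 2 and 4 give all four lower bounds. For $L\in\Sigma_{i+2}^P$ we have $n=1$, so all arities are at most two. Together with Section 3, this proves the Theorem. ∎

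## 5. Arity two is optimal

Suppose all arities are at most one. Whether an instance of a rule witnesses $Q$ is a conjunction of conditions, one for each head atom and each body expression. Each condition now involves at most one variable. We can therefore search for a suitable constant for each variable separately, and $Q$ is decidable in polynomial time.

The algorithm of Section 3 then places world view existence in $\Sigma_{i+1}^P$. So it is not $\Sigma_{i+2}^P$-hard unless the polynomial hierarchy collapses.

## References

1. H. Baier and K. W. Wagner. The analytic polynomial-time hierarchy. *Mathematical Logic Quarterly* 44 (1998), 529–544.
2. R. Ben-Eliyahu and R. Dechter. Propositional semantics for disjunctive logic programs. *Annals of Mathematics and Artificial Intelligence* 12 (1994), 53–87.
3. M. Bichler, M. Morak and S. Woltran. The power of non-ground rules in answer set programming. *Theory and Practice of Logic Programming* 16 (2016). arXiv:1608.01856.
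4. A. K. Chandra and P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. *STOC* 1977.
5. T. Eiter, W. Faber, M. Fink and S. Woltran. Complexity results for answer set programming with bounded predicate arities and implications. *Annals of Mathematics and Artificial Intelligence* 51 (2007), 123–165.
6. T. Eiter, J. K. Fichte, M. Hecher and S. Woltran. Epistemic logic programs: non-ground and counting complexity. *IJCAI* 2024. Extended version: arXiv:2503.04731.
7. T. Eiter and G. Gottlob. On the computational cost of disjunctive logic programming: propositional case. *Annals of Mathematics and Artificial Intelligence* 15 (1995), 289–323.
8. F. Fages. Consistency of Clark's completion and existence of stable models. *Methods of Logic in Computer Science* 1 (1994), 51–60.
9. G. Gottlob, N. Leone and H. Veith. Succinctness as a source of complexity in logical formalisms. *Annals of Pure and Applied Logic* 97 (1999), 231–260.
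10. M. Lück. Complete problems of propositional logic for the exponential hierarchy. arXiv:1602.03050, 2016.
11. P. Orponen. Complexity classes of alternating machines with oracles. *ICALP* 1983, LNCS 154.
12. C. H. Papadimitriou. *Computational Complexity*. Addison-Wesley, 1994.
13. Y.-D. Shen and T. Eiter. Evaluating epistemic negation in answer set programming. *Artificial Intelligence* 237 (2016), 115–135.
14. M. Truszczyński. Revisiting epistemic specifications. In *Logic Programming, Knowledge Representation, and Nonmonotonic Reasoning*, Springer, 2011. arXiv:1108.3279.
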